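\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title{Idempotent ideals in semi-simple enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

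\begin{abstract}
We classify the idempotent ideals in the universal enveloping algebra of a
semi-simple complex Lie algebra or, equivalently, the trace ideals of its projective
modules. They correspond to those closed subsets of the primitive spectrum which are
stable under twisting parabolically induced modules by characters. As an application,
we show that infinitely generated projective modules for $\mathfrak{sl}_2$ and
$\mathfrak{sl}_3$ are determined by the multiplicities of their finite dimensional
quotients, and that this fails for every other simple Lie algebra.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

Let $\g$ be a semi-simple complex Lie algebra and $U$ its universal enveloping algebra.
By Weyl's theorem, each ideal of finite codimension in $U$ is idempotent, cf.\ \cite{KS}.
Thus Krull's intersection theorem fails for $U$. Bass' theorem from \cite{Ba} that
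infinitely generated projective modules over a commutative noetherian domain are free
does not extend to $U$ either. Indeed, by \cite{Wh}, the idempotent ideals of a
noetherian ring are exactly the trace ideals of its countably generated projective modules.

For this reason, finding the idempotent ideals is the first step in the study of
projective modules over a noetherian ring. For group rings of polycyclic-by-finite groups
we refer to \cite{LPS}. For enveloping algebras, the following is known.
\begin{itemize}
\item For a solvable Lie algebra, there are no non-trivial idempotent ideals and all
infinitely generated projective modules are free, see \cite{Pr}.
\item Infinitely generated projective modules over the primitive quotients of
$U(\mathfrak{sl}_2)$ are classified in \cite{PP}.
\item For $U$ itself, descending chains of ideals of finite codimension produce many
projective modules, see \cite[Section~7]{HP}.
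\end{itemize}
The general theory of \cite{Pr} requires a chain condition on ideals which $U$ does not
satisfy, and in \cite[Section~7]{HP} Herbera and P{\v r}{\'\i}hoda single out the
countably generated projective modules over algebras like $U$ as a challenging problem.
In this paper we determine their trace ideals for all $\g$, and we classify the
infinitely generated ones for $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. We are not aware
of any earlier description of the idempotent ideals of infinite codimension in $U$.

For an ideal $I$ of $U$, let $\V(I)$ be the set of primitive ideals containing $I$.
These are the closed subsets of the primitive spectrum $\Prim U$. For a module $M$ of
finite length, let $\supp M$ be the set of annihilators of its composition factors.
For a standard parabolic subalgebra $\p$ with Levi factor $\lv$, let $M_\p(\lambda)$ be
the module parabolically induced from the simple $\lv$-module of highest weight $\lambda$,
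which may be infinite dimensional. Let $\z_\p$ be the space of characters of $\lv$ and set
\[
J_\p(\lambda):=\bigcap_{\nu\in\z_\p}\Ann M_\p(\lambda+\nu).
\]
The case $\p=\g$ is allowed. We call a closed subset $X$ of $\Prim U$ {\em saturated}
provided that, for all $\p$ and $\lambda$,
\[
\supp M_\p(\lambda)\subseteq X\quad\text{implies}\quad
\supp M_\p(\lambda+\nu)\subseteq X\ \text{ for all }\nu\in\z_\p .
\]
We can now state the classification.

\begin{theorem}\label{thm1}
Let $\g$ be semi-simple and $I$ an ideal of $U$.
\begin{enumerate}[$($i$)$]
\item\label{thm1.1} We have $I^n=I^{n+1}$ for some $n$ if and only if $\V(I)$ is saturated.
\item\label{thm1.2} The map $\V$ is a bijection from the set of idempotent ideals of $U$
to the set of saturated closed subsets of $\Prim U$.
\item\label{thm1.3} If $I$ is idempotent, then each prime ideal minimal over $I$ has the
form $J_\p(\lambda)$.
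\item\label{thm1.4} If $\V(I)$ is finite, for example if $I$ is primitive, then the radical
of $\bigcap_n I^n$ is the intersection of all $J_\p(\lambda)$ such that
$\supp M_\p(\lambda)\subseteq\V(I)$.
\end{enumerate}
\end{theorem}

For a finite set, saturation is a finite condition. For the trivial central character it is
expressed through Kazhdan-Lusztig combinatorics in Proposition~\ref{propKL}. A complete
list of idempotent ideals in rank two is given in Proposition~\ref{proprank2}.

Let $\E$ be a set of representatives of the simple finite dimensional $U$-modules. For a
projective module $P$ and $E\in\E$, set
$m_P(E):=\dim\Hom_U(P,E)\in\Z_{\geq0}\cup\{\infty\}$. We say that a function
$m:\E\to\Z_{\geq0}\cup\{\infty\}$ is {\em superlinear} provided that, for every $n$, we have
$m(E)\geq n\dim E$ for all but finitely many $E$.

\begin{theorem}\label{thm2}
For a simple Lie algebra $\g$, the following conditions are equivalent.
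\begin{enumerate}[$($a$)$]
\item\label{thm2.a} The algebra $\g$ is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$.
\item\label{thm2.b} Each non-zero idempotent ideal of $U$ has finite codimension.
\item\label{thm2.c} A projective $U$-module $P$ which is countably but not finitely
generated is determined by $m_P$, up to isomorphism.
\end{enumerate}
If these conditions hold, then the functions $m_P$ which occur in \eqref{thm2.c} are exactly
the superlinear ones.
\end{theorem}

Finitely generated modules have to be excluded here, since there are stably free left
ideals which are not free, see \cite{St}. For general $\g$ we do not classify all projective
modules. We show that superlinear functions classify those countably generated $P$ for which
$P/IP$ is finitely generated only when $I$ has finite codimension, see
Proposition~\ref{propdiscrete}.

To prove Theorem~\ref{thm1}, we complete $U$ at a central character and realize each prime
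ideal of the completion by a formal family of induced modules. This is a local variant of
the description of prime ideals of $U$ by induction, see \cite{So,BJ}. Chevalley's lemma then
controls all composition factors of the special member of the family. The proof of
Theorem~\ref{thm2} uses a maximality argument which goes back to \cite{Ba}, and direct limits
of free modules as in \cite{Wh,HP}. A growth condition similar to superlinearity appears for
hereditary noetherian prime rings in \cite{LR}.

Section~\ref{s2} contains the Lie theoretic background, and Section~\ref{s3} contains the
proof of Theorem~\ref{thm1}. In Section~\ref{s4} we describe several classes of saturated
sets. Section~\ref{s5} is about projective modules for arbitrary $\g$. These results are
combined in Section~\ref{s6} to prove Theorem~\ref{thm2}.

\section{Preliminaries from Lie theory}\label{s2}

\subsection{Generalities}\label{s2.1}

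Ideals are two-sided and modules are left modules, unless stated otherwise. A subspace of
finite codimension is called {\em cofinite}. For an ideal $I$, set $I^\infty:=\bigcap_nI^n$.

Fix a Cartan subalgebra and a Borel subalgebra $\h\subseteq\mathfrak{b}$ of $\g$, with roots
$\Phi\supseteq\Phi^+$, Weyl group $W$ and dot-action $w\cdot\lambda=w(\lambda+\rho)-\rho$.
For $\lambda\in\h^*$, we have the Verma module $\Delta(\lambda)$, its simple quotient
$L(\lambda)$, the integral root system
$\Phi_\lambda=\{\alpha\in\Phi\mid\lambda(\alpha^\vee)\in\Z\}$ and its Weyl group $W_\lambda$.
The weight $\lambda$ is {\em dominant} if $(\lambda+\rho)(\alpha^\vee)\geq0$ for all
$\alpha\in\Phi_\lambda^+$, and {\em regular} if $(\lambda+\rho)(\alpha^\vee)\neq0$ for all
$\alpha\in\Phi$.

Let $Z$ be the center of $U$. We identify central characters with maximal ideals $\m$ of $Z$.
Under the adjoint action, $U$ is the direct sum of its isotypic components $U_E$, for
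$E\in\E$. By Kostant's theorem, each $U_E$ is a finitely generated $Z$-module. Each ideal is
the sum of its intersections with the $U_E$, and $U=Z\oplus[\g,U]$.

\subsection{Primitive ideals}\label{s2.2}

We use the following classical facts, see \cite{Du}, \cite{Di} and \cite{Ja}.
\begin{enumerate}[(P1)]
\item\label{P1} The primitive ideals of $U$ are the ideals $\Ann L(\lambda)$. Each prime
ideal is an intersection of primitive ideals, and it is primitive if it contains a maximal
ideal of $Z$. Each non-zero ideal intersects $Z$ non-trivially.
\item\label{P2} The bimodule $U/\m U$ has finite length and $\V(\m U)$ is finite. The
smallest element of $\V(\m U)$ is $\m U$. The largest one is $Q_\m:=\Ann L(\lambda)$, where
$\lambda$ is any dominant weight with central character $\m$.
\item\label{P3} If $\alpha$ is a simple root and $\alpha\notin\Phi_\lambda$, then
$\Ann L(s_\alpha\cdot\lambda)=\Ann L(\lambda)$.
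\item\label{P4} We have $\GK(U/\Ann L(\lambda))=2\GK L(\lambda)$ and
$\GK(U/\m U)=2|\Phi^+|$. For regular $\lambda$, we have
$\GK L(\lambda)\geq|\Phi^+|-|\Phi^+_\lambda|$, with equality if $\lambda$ is dominant.
\item\label{P5} For $x,y\in W$, we have $\Ann L(x\cdot0)\supseteq\Ann L(y\cdot0)$ if and only
if $x\leq_Ly$. Here $\leq_L$ is the left preorder from \cite{KL}, normalized so that $e$ is
the minimum. If $x\leq_Ly$, then each right descent of $x$ is a right descent of $y$.
\end{enumerate}
As $U$ is noetherian, (P\ref{P1}) shows that $\V(I)\subseteq\V(J)$ if and only if $I$ contains
a power of $J$.

\begin{lemma}\label{lemover}
Let $I$ be an ideal of $U$. Each maximal ideal of $Z$ containing $I\cap Z$ lies in an element
of $\V(I)$. If $I$ is not cofinite, then some element of $\V(I)$ is not cofinite.
\end{lemma}

\begin{proof}
Projecting onto $Z$, we get $(I+\m U)\cap Z=(I\cap Z)+\m$, which gives the first claim.
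Assume that all elements of $\V(I)$ are cofinite. Then the complex variety defined by
$I\cap Z$ is countable, hence finite. Thus $\V(I)$ is finite and $I$ contains a product of
cofinite ideals. Such a product is cofinite, as $U$ is noetherian.
\end{proof}

\begin{lemma}\label{lemmove}
Let $\lambda\in\h^*$ and $\eta\in\mathbb{R}\Phi$ be such that $\eta(\alpha^\vee)\geq0$ for all
$\alpha\in\Phi^+_\lambda$. Then there is $u\in W$ such that $u\eta$ is non-negative on all
positive coroots, $u\Phi_\lambda^+\subseteq\Phi^+$, and $\Ann L(u\cdot\mu)=\Ann L(\mu)$ for
all $\mu\in\lambda+\Z\Phi$.
\end{lemma}

\begin{proof}
If $\eta(\alpha^\vee)<0$ for a simple root $\alpha$, then $\alpha\notin\Phi_\lambda$. Hence
$s_\alpha\Phi_\lambda^+\subseteq\Phi^+$ and (P\ref{P3}) applies to all $\mu$ as above. Replace
$(\lambda,\eta)$ by $(s_\alpha\cdot\lambda,s_\alpha\eta)$ and use induction on the number of
positive coroots on which $\eta$ is negative.
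\end{proof}

\subsection{Families of induced modules}\label{s2.3}

Let $\p=\lv\oplus\mathfrak{u}$ be a parabolic subalgebra containing $\mathfrak{b}$, and
$\Phi_\lv$ the root system of $\lv$. We view $\z_\p$ as the space of all $\nu\in\h^*$ which
vanish on the coroots of $\lv$. With $L_\lv(\lambda)$ the simple $\lv$-module of highest
weight $\lambda$, we have $M_\p(\lambda)=U\otimes_{U(\p)}L_\lv(\lambda)$ and
\begin{equation}\label{eqGK}
\GK M_\p(\lambda)=\dim\mathfrak{u}+\GK L_\lv(\lambda).
\end{equation}
Consider also the module
\[
\widetilde{M}_\p(\lambda):=U\otimes_{U(\p)}\big(L_\lv(\lambda)\otimes\C[\z_\p]\big),
\]
where $\lv$ acts on $\C[\z_\p]$ by the tautological character. It is free over $\C[\z_\p]$,
and its fiber at $\nu$ is $M_\p(\lambda+\nu)$. Therefore
\begin{equation}\label{eqdense}
J_\p(\lambda)=\Ann_U\widetilde{M}_\p(\lambda)=\bigcap_{\nu\in\Xi}\Ann M_\p(\lambda+\nu)
\end{equation}
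for every Zariski dense subset $\Xi$ of $\z_\p$.

\begin{lemma}\label{lemfam}
\begin{enumerate}[$($i$)$]
\item\label{lemfam.1} If $\Phi_\lambda\subseteq\Phi_\lv$, then $M_\p(\lambda)$ is simple.
\item\label{lemfam.2} The ideal $J_\p(\lambda)$ is prime. It contains an ideal $I$ if and only
if we have $\supp M_\p(\lambda+\nu)\subseteq\V(I)$ for all $\nu\in\z_\p$.
\item\label{lemfam.3} If $\supp M_\p(\lambda)\subseteq\V(I)$, then
$I^\infty\subseteq J_\p(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-zero submodule of $M_\p(\lambda)$ has a weight in $W_\lambda\cdot\lambda$. Under the
assumption of \eqref{lemfam.1}, this weight lies in $\lambda+\Z\Phi_\lv$. The submodule then
intersects the simple $\lv$-module $L_\lv(\lambda)$, which generates $M_\p(\lambda)$.

By \eqref{lemfam.1}, the module $M_\p(\lambda+\nu)$ is simple for all $\nu$ outside a
countable union of affine hyperplanes, so for all $\nu$ in a dense set $\Xi$. Now
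\eqref{eqdense} gives the second claim of \eqref{lemfam.2}. If $II'\subseteq J_\p(\lambda)$,
then each of these simple modules is killed by $I$ or by $I'$. One of the two possibilities
occurs on a dense set, so $J_\p(\lambda)$ is prime.

Under the assumption of \eqref{lemfam.3}, some $I^k$ kills $M_\p(\lambda)$. Write
$\widetilde{M}=\widetilde{M}_\p(\lambda)$ and let $\mathfrak{n}\subset\C[\z_\p]$ be the ideal
of the origin. Then $I^{kn}\widetilde{M}\subseteq\mathfrak{n}^n\widetilde{M}$ for all $n$, and
$\bigcap_n\mathfrak{n}^n\widetilde{M}=0$ by freeness.
\end{proof}

In particular, $\V(I)$ is saturated if and only if $\supp M_\p(\lambda)\subseteq\V(I)$ always
implies $I\subseteq J_\p(\lambda)$. Note also that $J_{\mathfrak{b}}(\lambda)=0$, since this
ideal intersects $Z$ trivially.

\section{Proof of Theorem~\ref{thm1}}\label{s3}

\subsection{Completion at a central character}\label{s3.1}

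Fix a maximal ideal $\m$ of $Z$, let $\hat{Z}$ be the $\m$-adic completion of $Z$, and set
$\hat{U}:=U\otimes_Z\hat{Z}$. This ring is noetherian, being a quotient of the enveloping
algebra of $\g\otimes\hat{Z}$ over $\hat{Z}$. Its isotypic components $\hat{U}_E$ are finitely
generated over $\hat{Z}$, and $\hat{U}/\m\hat{U}=U/\m U$. For an ideal $I$ of $U$, set
$\hat{I}:=I\hat{U}$ and $\hat{I}^\infty:=\bigcap_n\hat{I}^n$.

\begin{lemma}\label{lemchev}
There is $k$ such that $\hat{I}^k\subseteq\hat{I}^\infty+\m\hat{U}$.
\end{lemma}

\begin{proof}
By (P\ref{P2}), there is $k$ such that $\hat{I}^k\subseteq\hat{I}^n+\m\hat{U}$ for all $n$.
Chevalley's lemma says that a descending chain of submodules $N_n$ of a finitely generated
$\hat{Z}$-module $N$ satisfies $N_n\subseteq(\bigcap_iN_i)+\m N$ for large $n$. It remains to
apply this, for each $E$ separately, to $N=\hat{U}_E$ and $N_n=\hat{I}^n\cap\hat{U}_E$.
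\end{proof}

\begin{lemma}\label{lemprime}
Let $Q$ be a prime ideal of $\hat{U}$. Then there are $\p$ and $\lambda$ such that
$J_\p(\lambda)\subseteq Q$, and such that $M_\p(\lambda)$ is a module over
$\hat{U}/(Q+\m\hat{U})$.
\end{lemma}

\begin{proof}
The ring $D_0:=\hat{Z}/(Q\cap\hat{Z})$ is a complete local domain. Let $\mathbb{K}$ be an
algebraic closure of its field of fractions. It has characteristic zero and the cardinality of
the continuum. Hence it is abstractly isomorphic to $\C$, and the results of Section~\ref{s2}
apply to $\g\otimes\mathbb{K}$.

The prime ring $\hat{U}/Q$ is torsion-free over $D_0$, so it embeds into
$B:=(\hat{U}/Q)\otimes_{D_0}\mathbb{K}$. Some product of minimal primes of the noetherian ring
$B$ is zero. As $\hat{U}/Q$ is prime, one of these primes intersects $\hat{U}/Q$ trivially.
Now $B$ is a quotient of $U(\g\otimes\mathbb{K})$ in which the center of the latter is mapped
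to scalars. By (P\ref{P1}), our minimal prime is the annihilator of $L(\Lambda)$ for some
$\Lambda\in\h^*\otimes\mathbb{K}$. Thus $L(\Lambda)$ is a $\hat{U}$-module with annihilator
$Q$, on which $\hat{Z}$ acts through $D_0$.

By Harish-Chandra's theorem, the subring $D$ of $\mathbb{K}$ generated by $D_0$ and
$\Lambda(\h)$ is finite over $D_0$. Being a domain which is finite over a complete local ring,
$D$ is local. Let $\mathfrak{n}$ be its maximal ideal. Then $D=\C\oplus\mathfrak{n}$, and we
can write
\[
\Lambda=\lambda+\xi,\qquad\text{where }\lambda\in\h^*\text{ and }
\xi\in\h^*\otimes\mathfrak{n}.
\]
Set $\Psi:=\{\alpha\in\Phi\mid\xi(\alpha^\vee)=0\}$. For $\alpha\notin\Psi$, we have
$\Lambda(\alpha^\vee)\notin\C$. Hence $\Phi_\Lambda\subseteq\Psi$. The span of the coroots
from $\Psi$ contains no other coroots, so there is $\eta\in\mathbb{R}\Phi$ which vanishes on
exactly these coroots. Take $u$ from Lemma~\ref{lemmove} for $\Lambda$ and $\eta$, and replace
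$\Lambda$ by $u\cdot\Lambda$. This changes neither $D$ nor the annihilator, and it replaces
$\Psi$ by $u\Psi$. We may therefore assume that $\Psi=\Phi_\lv$ for a standard parabolic
subalgebra $\p$.

Now $\xi$ defines a homomorphism $\C[\z_\p]\to D$ which sends the ideal of the origin into
$\mathfrak{n}$. Set $M_D:=\widetilde{M}_\p(\lambda)\otimes_{\C[\z_\p]}D$. This is a free
$D$-module and, by Lemma~\ref{lemfam}\eqref{lemfam.1},
\[
M_D\subseteq M_D\otimes_D\mathbb{K}=M_\p(\Lambda)=L(\Lambda).
\]
Hence $J_\p(\lambda)$ kills $L(\Lambda)$, that is, $J_\p(\lambda)\subseteq Q$. Furthermore,
$M_D$ is stable under $\hat{U}$ and is killed by $Q$. Its quotient
$M_D/\mathfrak{n}M_D=M_\p(\lambda)$ is killed by both $Q$ and $\m$.
\end{proof}

\begin{proposition}\label{proplocal}
Let $I$ be an ideal of $U$ and $Q$ a prime ideal of $\hat{U}$ containing $\hat{I}^\infty$.
Then $Q$ contains $J_\p(\lambda)$ for some $\p$ and $\lambda$ such that
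$\supp M_\p(\lambda)\subseteq\V(I)$.
\end{proposition}

\begin{proof}
Take $\p$ and $\lambda$ from Lemma~\ref{lemprime}. By Lemma~\ref{lemchev}, some power of $I$
lies in $Q+\m\hat{U}$ and hence kills $M_\p(\lambda)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}\eqref{thm1.1} and \eqref{thm1.2}}\label{s3.2}

Assume that $I^n=I^{n+1}$ and $\supp M_\p(\lambda)\subseteq\V(I)$. By Lemma~\ref{lemfam}, the
prime ideal $J_\p(\lambda)$ contains $I^\infty=I^n$ and hence also $I$. So $\V(I)$ is
saturated.

Conversely, assume that $\V(I)$ is saturated. The annihilators $\mathfrak{a}_n$ in $Z$ of the
modules $I^n/I^{n+1}$ form an ascending chain. Fix a maximal ideal $\m$ of $Z$. By
Proposition~\ref{proplocal} and saturation, each prime ideal of $\hat{U}$ containing
$\hat{I}^\infty$ contains $I$. Hence $\hat{I}^n\subseteq\hat{I}^\infty$ for some $n$, which
gives $(I^n/I^{n+1})\otimes_Z\hat{Z}=0$. By faithful flatness, the localization of
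$I^n/I^{n+1}$ at $\m$ is zero. Since $I^n/I^{n+1}$ is finitely generated over $U$, we obtain
$\mathfrak{a}_n\not\subseteq\m$. Consequently, $\bigcup_n\mathfrak{a}_n$ lies in no maximal
ideal of $Z$. So some $\mathfrak{a}_n$ contains $1$, which proves \eqref{thm1.1}.

By \eqref{thm1.1}, the map in \eqref{thm1.2} is well-defined and surjective. If two ideals
define the same closed set, then each of them contains a power of the other. If both are
idempotent, they coincide. This proves \eqref{thm1.2}.

\subsection{Proof of Theorem~\ref{thm1}\eqref{thm1.3} and \eqref{thm1.4}}\label{s3.3}

Let $I$ be idempotent and $Q_0$ a prime minimal over $I$. Choose $\m$ containing $Q_0\cap Z$.
Then $U/Q_0$ embeds into its localization at $\m$ and hence into $\hat{U}/\hat{Q}_0$. As in the
proof of Lemma~\ref{lemprime}, some prime $Q$ minimal over $\hat{Q}_0$ satisfies
$Q\cap U=Q_0$. Proposition~\ref{proplocal} and saturation give
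$I\subseteq J_\p(\lambda)\subseteq Q_0$ for some $\p$ and $\lambda$. By minimality,
$Q_0=J_\p(\lambda)$. This proves \eqref{thm1.3}.

Finally, let $\V(I)$ be finite and let $J$ be the intersection in \eqref{thm1.4}. By
Lemma~\ref{lemfam}, the ideal $J$ is semi-prime and contains $I^\infty$. By
Proposition~\ref{proplocal}, for each $\m$, some power of $J$ lies in $\hat{I}^\infty$. By
Lemma~\ref{lemover}, we have $\hat{I}=\hat{U}$ for all but finitely many $\m$. Hence one power
$J^k$ works for all $\m$. Then $J^k\subseteq I^n$ for all $n$, by faithful flatness. This
completes the proof of Theorem~\ref{thm1}.

\section{Saturated sets}\label{s4}

\subsection{Finite sets}\label{s4.1}

For $\p\neq\g$, the modules $M_\p(\lambda+\nu)$ have infinitely many central characters.
Therefore a finite closed set is saturated if and only if it does not contain
$\supp M_\p(\lambda)$ for any $\lambda$ and any $\p\neq\g$. Recall that $M_\p(\lambda)$ is
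called a {\em parabolic Verma module} if $L_\lv(\lambda)$ is finite dimensional.

\begin{proposition}\label{propKL}
Let $\Omega\subseteq W$ be a lower set with respect to $\leq_L$. The closed set
$X_\Omega:=\{\Ann L(x\cdot0)\mid x\in\Omega\}$ is saturated if and only if, for each maximal
parabolic subalgebra, each parabolic Verma module with trivial central character has a
composition factor $L(x\cdot0)$ with $x\notin\Omega$.
\end{proposition}

\begin{proof}
The condition is necessary by the remark above. Conversely, write $X_\Omega=\V(I)$ and assume
that some $I^k$ kills $M_\p(\lambda)$, where $\p\neq\g$. Enlarging $\p$ replaces this module by
a quotient, so we may assume that $\p$ is maximal. As $\lambda$ is regular and integral,
(P\ref{P2}) shows that the annihilator of $L_\lv(\lambda)$ lies in that of a finite dimensional
module $L_\lv(\lambda')$. Induction preserves inclusions of annihilators, see
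\cite[5.1.7]{Di}. Hence $I^k$ kills the parabolic Verma module $M_\p(\lambda')$.
\end{proof}

We call the central character of $L(\lambda)$ {\em isolated} provided that $\lambda$ is regular
and $\Phi_\lambda$ has the same rank as $\Phi$.

\begin{proposition}\label{propisol}
Each finite set of ideals $Q_\m$, with all $\m$ isolated, is closed and saturated. If $\g$ is
simple and not of type $A$, then $Q_\m$ is not cofinite for some isolated $\m$.
\end{proposition}

\begin{proof}
The set is closed since the $Q_\m$ are maximal ideals. Assume that $M_\p(\mu)$, where
$\p\neq\g$, has an isolated central character $\m$. Then $\Phi_\mu\not\subseteq\Phi_\lv$.
Using \eqref{eqGK} and (P\ref{P4}) for both $\lv$ and $\g$, we get
\[
\GK M_\p(\mu)\geq|\Phi^+|-|\Phi_\mu^+\cap\Phi_\lv|>|\Phi^+|-|\Phi^+_\mu|
=\tfrac12\GK(U/Q_\m).
\]
Thus $\supp M_\p(\mu)\neq\{Q_\m\}$, which proves saturation.

Outside type $A$, some simple coroot $\alpha^\vee$ has coefficient $c\geq2$ in the highest
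coroot. Let $\omega$ be the corresponding fundamental weight. Then $\lambda=\omega/c$ is
dominant and regular. It is integral on the highest coroot and on all simple coroots except
$\alpha^\vee$. Hence its central character is isolated, while $L(\lambda)$ is infinite
dimensional.
\end{proof}

\subsection{Rank two}\label{s4.2}

In rank two the groups $W_\lambda$ are dihedral or of order at most two, and the primitive
spectrum is as follows, see \cite{Ja}. If $\m$ is not isolated, then $\V(\m U)$ has at most two
elements. Let $\m$ be isolated, $\lambda$ a corresponding dominant weight, and $s$ and $t$ the
simple reflections of $W_\lambda$. Then $\V(\m U)$ consists of $\m U$,
$\Ann L(s\cdot\lambda)$, $\Ann L(t\cdot\lambda)$ and $Q_\m$. For $x,y\in W_\lambda$, the
multiplicity of $L(y\cdot\lambda)$ in $\Delta(x\cdot\lambda)$ is one if $x\leq y$ in the
Bruhat order, and is zero otherwise.

\begin{lemma}\label{lemrank2}
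Let $\g$ be simple of rank at most two, and let $Q$ be a primitive ideal which is not of the
form $Q_\m$ with $\m$ isolated. Then $\V(Q)$ contains $\supp M_\p(\mu)$ for some parabolic
Verma module $M_\p(\mu)$ with $\p\neq\g$.
\end{lemma}

\begin{proof}
Set $\m=Q\cap Z$. If $Q=\m U$, take a Verma module. This covers rank one, so assume that the
rank is two and $Q\neq\m U$. Let $\lambda$ be a dominant weight with central character $\m$.

Suppose that $\m$ is not isolated. As $Q_\m\neq\m U$, the module $\Delta(\lambda)$ is not
simple, so $\lambda+\rho$ takes a positive integer value on some coroot. Conjugating this
coroot to a simple one, we get a parabolic Verma module with central character $\m$ for a
maximal parabolic subalgebra. By (P\ref{P4}), its support does not contain $\m U$ and hence
equals $\{Q\}$.

Suppose that $\m$ is isolated and, say, $Q=\Ann L(s\cdot\lambda)$. Write $t=s_\beta$, where
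$\beta\in\Phi^+$. Apply Lemma~\ref{lemmove} to a non-zero $\eta$ on the $\beta$-wall of the
dominant chamber of $\Phi_\lambda$. This allows us to assume that $\beta$ is simple in $\Phi$.
Then $\Delta(\lambda)/\Delta(t\cdot\lambda)$ is a parabolic Verma module with composition
factors $L(\lambda)$ and $L(s\cdot\lambda)$. Both are killed by $Q$.
\end{proof}

For $\mathfrak{sl}_3$, we record a weight $\lambda$ by the values of $\lambda+\rho$ on the two
simple coroots. Let $\p$ be the maximal parabolic subalgebra whose Levi factor has the first
simple root. Its parabolic Verma modules are $M(k,t)$, where $k\in\Z_{>0}$ and $t\in\C$. Set
$J_k:=\bigcap_t\Ann M(k,t)$. For $b\in\Z_{>0}$, let $E(k,b)$ be the finite dimensional simple
quotient of $M(k,b)$. The resolution from \cite{Le} reads
\[
0\to M(k,-2k)\to M(2k,-k)\to M(k,k)\to E(k,k)\to0 .
\]
It shows that
\begin{equation}\label{eqsl3}
\supp M(2k,-k)\subseteq\V(J_k).
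\end{equation}

\begin{proposition}\label{proprank2}
Let $\g$ be simple of rank at most two. Then $\V$ is a bijection from the non-zero idempotent
ideals of $U$ to the finite sets of ideals $Q_\m$ with $\m$ isolated.
\end{proposition}

\begin{proof}
Let $I$ be idempotent and $X=\V(I)$. There are only countably many isolated characters. So, if
$X$ consists of ideals $Q_\m$ with $\m$ isolated, then the variety of $I\cap Z$ is countable by
Lemma~\ref{lemover}, and $X$ is finite. In view of Theorem~\ref{thm1} and
Proposition~\ref{propisol}, it remains to show that $I=0$ in all other cases.

In those cases, Lemma~\ref{lemrank2} and saturation give $I\subseteq J_\p(\mu)$ for a parabolic
Verma module with $\p\neq\g$. If $\p=\mathfrak{b}$, we are done. Otherwise, $\lv$ has a unique
simple root $\alpha$, and the family $M_\p(\mu+\nu)$ is determined by $\alpha$ and
$k=\dim L_\lv(\mu)$. We say that $X$ contains the family $(\alpha,k)$.

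We claim that $X$ then contains a family $(\alpha',2k)$. In type $A_2$, this follows from
\eqref{eqsl3} and the diagram symmetry. In types $B_2$ and $G_2$, each root $\gamma$ is
conjugate to a unique simple root $\bar\gamma$. Let $\omega$ be a fundamental weight and $\m$
the central character of $k\omega-\rho$, which is not isolated. Whenever
$\omega(\gamma^\vee)>0$, the family $(\bar\gamma,k\omega(\gamma^\vee))$ has a member with
central character $\m$, and the support of this member is $\{Q_\m\}$. So $X$ contains either
all of these families or none of them. In both types, some fundamental weight takes the value
$1$ on coroots of both lengths, and some fundamental weight takes both of the values $1$ and
$2$. The claim follows.

Thus $X$ contains infinitely many families, and their central characters are Zariski dense.
Hence $I\cap Z=0$ and $I=0$.
\end{proof}

\subsection{Type $A$}\label{s4.3}

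Let $\g=\mathfrak{sl}_n$, with simple reflections $s_1,\dots,s_{n-1}$. A proper standard
parabolic subalgebra has codimension at least $n-1$. Equality holds only for the maximal
parabolic subalgebras $\p$ and $\p'$ which omit $s_1$ and $s_{n-1}$, respectively. Their
parabolic Verma modules have length at most two, cf.\ \cite[Chapter~9]{Hu}. More precisely, set
$L_i:=L(s_1\cdots s_i\cdot0)$ for $0\leq i\leq n-1$. For $\p$ and the trivial central
character, the sets of composition factors of the parabolic Verma modules are
\begin{equation}\label{eqchain}
\{L_0,L_1\},\ \{L_1,L_2\},\ \dots,\ \{L_{n-2},L_{n-1}\},\ \{L_{n-1}\}.
\end{equation}
The other regular integral characters are obtained by translation, and for all remaining
characters the modules are simple. For $\p'$, one replaces $s_i$ by $s_{n-i}$.

\begin{proposition}\label{proptypeA}
Let $n\geq4$.
\begin{enumerate}[$($i$)$]
\item\label{propA.1} The finite set $\V(\Ann L_2)$ is saturated.
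\item\label{propA.2} The infinite set $\V(J_\p(0)\cap J_{\p'}(0))$ is saturated.
\end{enumerate}
\end{proposition}

\begin{proof}
For \eqref{propA.1}, we apply Proposition~\ref{propKL} to
$\Omega=\{x\mid x\leq_Ls_1s_2\}$. By (P\ref{P4}), we have $\GK L(x\cdot0)\leq n-1$ for
$x\in\Omega$, so only $\p$ and $\p'$ need to be considered. The unique right descent of
$s_1\cdots s_i$ is $s_i$. By (P\ref{P5}), this element lies in $\Omega$ only if
$i\in\{0,2\}$. Similarly, for $\p'$ we get $i\in\{0,n-2\}$. As $n\geq4$, neither of these two
sets contains the set of indices of an item in \eqref{eqchain}.

For \eqref{propA.2}, set $I=J_\p(0)\cap J_{\p'}(0)$. The modules which define $I$ have weight
spaces of dimension at most one. Hence the centralizer of $\h$ in $U$ has commutative image in
$U/I$. The non-zero weight spaces of a simple highest weight module are simple modules over
this centralizer, so they are one-dimensional if the module is killed by $I$.

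Assume that $\supp M_\q(\lambda)\subseteq\V(I)$, where $\q\neq\g$. Then $M_\q(\lambda)$ has
bounded weight multiplicities, so its Gelfand-Kirillov dimension is at most $n-1$. By
\eqref{eqGK}, we have $\q\in\{\p,\p'\}$ and $d:=\dim L_\lv(\lambda)<\infty$. The roots of the
nilradical of $\q$ form a basis of $\Z\Phi$, so $M_\q(\lambda)$ has a weight space of dimension
$d$. As the length of this module is at most two, we get $d\leq2$. Since $n-1\geq3$, this
forces $d=1$. Thus $\lambda\in\z_\q$ and $I\subseteq J_\q(\lambda)$.
\end{proof}

\section{Projective modules}\label{s5}

\subsection{Order modules}\label{s5.1}

In this section $\g$ is any non-zero semi-simple Lie algebra. Let $P$ be a projective
$U$-module and $P^*:=\Hom_U(P,U)$. We write elements of $P^n$ and $U^n$ as columns, and apply
homomorphisms to them entrywise. For $x\in P^n$, consider the right submodule
\[
o(x):=\{\alpha(x)\mid\alpha\in P^*\}\subseteq U^n .
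\]
An endomorphism $e$ of $P$ has {\em finite rank} if $e(P)$ is finitely generated. The
following properties are direct consequences of the dual basis lemma.
\begin{itemize}
\item We have $o(Bx)=B\,o(x)$ for a matrix $B$ over $U$, and $o(ex)\subseteq o(x)$ for an
endomorphism $e$. A row $r$ satisfies $rx=0$ if and only if $r\,o(x)=0$.
\item If the columns of $B$ generate $o(x)$, then $x=Bx'$ for some $x'$.
\item For $p\in P$ and an ideal $I$, we have $p\in IP$ if and only if $o(p)\subseteq I$.
\item Each finite subset of $P$ is fixed pointwise by an endomorphism of finite rank.
\end{itemize}

Let $\F(P)$ be the set of all ideals $I$ such that $P/IP$ is finitely generated. We call $P$
{\em discrete} if all ideals in $\F(P)$ are cofinite. A discrete module is not finitely
generated.

\begin{lemma}\label{lemfilter}
If $I\in\F(P)$ and $\supp M_\p(\lambda)\subseteq\V(I)$, then $J_\p(\lambda)\in\F(P)$.
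\end{lemma}

\begin{proof}
Write $P=M+IP$ with $M$ finitely generated. Then $P=M+I^nP$ for all $n$. If $e$ has finite rank
and fixes $M$, then $(1-e)P\subseteq\bigcap_nI^nP=I^\infty P$. Hence $I^\infty\in\F(P)$, and
Lemma~\ref{lemfam}\eqref{lemfam.3} applies.
\end{proof}

For a right submodule $K\subseteq U^n$ and $E\in\E$, let $K_E\subseteq E^n$ be the span of all
$kv$, where $k\in K$ and $v\in E$. By the dual basis lemma,
\begin{equation}\label{eqeval}
o(x)_E=\{f(x)\mid f\in\Hom_U(P,E)\}.
\end{equation}
Each finite dimensional quotient algebra of $U$ is a product of algebras $\End_\C(E)$.
Therefore $K\mapsto(K_E)_{E\in\E}$ is a bijection from the cofinite right submodules of $U^n$
to the families of subspaces such that $K_E=E^n$ for all but finitely many $E$. If both $K$
and an ideal $I$ are cofinite, then $U^n/KI$ is finite dimensional and hence semi-simple. Thus
$K/KI$ is a direct summand of it, which gives
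\begin{equation}\label{eqtor}
K\cap U^nI=KI .
\end{equation}
The analogous formula holds for left submodules.

\subsection{Tuples of maximal rank}\label{s5.2}

\begin{lemma}\label{lemcompl}
Let $P$ be discrete, $x\in P^n$ and $E\in\E$. Assume that $o(x)$ is cofinite and that
$f(x)=0$ for some non-zero $f\in\Hom_U(P,E)$. Then there is an endomorphism $e$ of finite rank
such that $ex=x$ and $\ker e\not\subseteq(\Ann E)P$.
\end{lemma}

\begin{proof}
Set $I=\Ann E$. In the semi-simple module $P/IP$, the submodule generated by the entries of $x$
has a non-zero complement. Let $\pi$ be the projection onto this complement, and let $p\in P$
represent a non-zero element of it.

Choose $\alpha_1,\dots,\alpha_r\in P^*$ such that the $\alpha_j(x)$ generate $o(x)$. For each
$j$, lift $(\alpha_j\bmod I)\circ\pi$ to $\beta_j\in P^*$. By \eqref{eqtor}, we have
$\beta_j(x)\in o(x)I$. After subtracting an element of $P^*I$ from $\beta_j$, we get
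$\beta_j(x)=0$. Replacing $\alpha_j$ by $\alpha_j-\beta_j$, we may thus assume that all
$\alpha_j(p)$ lie in $I$.

Among all $\alpha=(\alpha_1,\dots,\alpha_r)$ such that the $\alpha_j(x)$ generate $o(x)$ and
the $\alpha_j(p)$ lie in $I$, choose one for which the left submodule
$\alpha(P)\subseteq U^{\oplus r}$ is maximal. Let $M\subseteq P$ be a finitely generated
submodule which contains $p$ and the entries of $x$, and satisfies $\alpha(M)=\alpha(P)$. If
$\gamma\in(P^*)^r$ vanishes on $M$, then the image of $\alpha+\gamma$ contains $\alpha(P)$. By
maximality, $\gamma(P)\subseteq\alpha(P)$. Hence $\alpha(P)$ contains $J^{\oplus r}$, where the
ideal $J$ is the sum of the images of all functionals vanishing on $M$. If $e'$ has finite rank
and fixes $M$, then $(1-e')P\subseteq JP$. So $J\in\F(P)$, and $\alpha(P)$ is cofinite.

By the left version of \eqref{eqtor}, we have $\alpha(p)\in I\alpha(P)=\alpha(IP)$. Therefore
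$\ker\alpha$ contains an element of $p+IP$. Finally, we can write $x=\sum_j\alpha_j(x)w_j$ with
$w_j\in P$. Then $e=\sum_j\alpha_j(-)w_j$ fixes $x$ and kills $\ker\alpha$.
\end{proof}

\begin{lemma}\label{lemmax}
Let $P$ be projective and $x\in P^n$, where $n\geq0$. Let $B$ be an $n\times N$ matrix whose
columns generate $o(x)$. Then there is $x'\in P^N$ such that $x=Bx'$ and the following holds.
\begin{enumerate}[$($i$)$]
\item\label{lemmax.1} We have $U^NJ\subseteq o(x')$ for some $J\in\F(P)$.
\item\label{lemmax.2} If $P$ is discrete, then $o(x')$ is cofinite and, for all $E\in\E$,
\[
\dim o(x')_E=\min\{m_P(E),N\dim E\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a solution of $x=Bx'$ with $o(x')$ maximal. Let $L\subseteq U^N$ be the kernel of $B$.
Since $B\,o(x')=o(x)=BU^N$, we have $o(x')+L=U^N$.

Let $e$ be any endomorphism of finite rank which fixes $x'$. For $u\in\ker e$ and $z\in L$, the
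tuple $x'+zu$ is another solution. Applying $e$ and $1-e$, we see that $o(x'+zu)$ contains both
$o(x')$ and $z\,o(u)$. By maximality, $z\,o(u)\subseteq o(x')$. The sum $J_e$ of all $o(u)$,
for $u\in\ker e$, is an ideal, and we obtain $U^NJ_e\subseteq o(x')$. Moreover,
$\ker e\subseteq J_eP$ and $P/\ker e$ is finitely generated, so $J_e\in\F(P)$. This proves
\eqref{lemmax.1}.

If $P$ is discrete, it follows that $o(x')$ is cofinite. By \eqref{eqeval}, we have to show
that the evaluation map $\Hom_U(P,E)\to E^N$ at $x'$ is injective or surjective. If it is not
injective, then Lemma~\ref{lemcompl} provides $e$ such that $J_eE=E$. In this case
$o(x')_E=E^N$.
\end{proof}

For $n=0$, Lemma~\ref{lemmax}\eqref{lemmax.1} and \eqref{eqeval} show that, for each $N$, there
is $J\in\F(P)$ such that
\begin{equation}\label{eqgrowth}
m_P(E)\geq N\dim E\quad\text{whenever}\quad JE\neq0 .
\end{equation}

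\begin{lemma}\label{lemtrans}
Let $A$ be an $n\times N$ matrix over $U$ whose last two columns are zero, and let
$L\subseteq U^N$ be its kernel. Let $K$ and $K'$ be cofinite right submodules of $U^N$ such
that $K+L=K'+L=U^N$ and $\dim K_E=\dim K'_E$ for all $E$. Then there is
$g\in\mathrm{GL}_N(U)$ such that $Ag=A$ and $gK'=K$.
\end{lemma}

\begin{proof}
Write $L=L'\oplus U$, where $L'\subseteq U^{N-1}$. Let $G$ be the group generated by the
matrices
\[
\begin{pmatrix}1&0\\ \varphi&1\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}1&z\\ 0&1\end{pmatrix},
\]
where $\varphi$ is any row of length $N-1$ and $z\in L'$. All $g\in G$ satisfy $Ag=A$.

Let $\Sigma$ be the finite set of all $E$ with $K_E\neq E^N$, and fix $E\in\Sigma$. The algebra
$U$ surjects onto the product of the $\End_\C(E')$, for $E'\in\Sigma$. Consider those
generators which act trivially for all $E'\in\Sigma$ other than $E$. Their off-diagonal blocks
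realize all linear maps $E^{N-1}\to E$ and all linear maps $E\to L'_E$, respectively.

Choose a complement $C$ to $L'_E$ in $E^{N-1}$, so that $E^N=C\oplus L_E$ and
$L_E=L'_E\oplus E$. As $L'_E\neq0$, the above elements generate a group which contains
$\mathrm{SL}(L_E)$, acting trivially on $C$. It also contains $1+\Hom_\C(C,E)$ and hence
$1+\Hom_\C(C,L_E)$. The latter subgroup moves any subspace which projects onto $C$ to a
subspace $C\oplus Y$ with $Y\subseteq L_E$. The group $\mathrm{SL}(L_E)$ is transitive on such
$Y$ of a given dimension. So we can move $K'_E$ to $K_E$, for each $E\in\Sigma$ independently.
The resulting $g\in G$ satisfies $(gK')_E=K_E$ for all $E\in\E$, that is, $gK'=K$.
\end{proof}

\subsection{Classification of discrete modules}\label{s5.3}

\begin{proposition}\label{propdiscrete}
The map $P\mapsto m_P$ is a bijection from the isomorphism classes of discrete countably
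generated projective $U$-modules to the superlinear functions.
\end{proposition}

\begin{proof}
If $P$ is discrete, then $m_P$ is superlinear by \eqref{eqgrowth}.

{\em Injectivity.} Let $P$ and $P'$ be discrete and countably generated, with $m_P=m_{P'}$.
Assume that $x\in P^n$ and $y\in(P')^n$ satisfy $o(x)=o(y)$. We claim that, for each $p\in P$,
there is $p'\in P'$ such that $o(x,p)=o(y,p')$.

Choose an $(n+1)\times N$ matrix $B$ whose columns generate $o(x,p)$ and whose last two columns
are zero. Let $A$ consist of the first $n$ rows of $B$. Its columns generate $o(x)=o(y)$. Use
Lemma~\ref{lemmax} to write $(x,p)=Bx'$ and $y=Ay'$. Then $A$ maps both $o(x')$ and $o(y')$
onto $AU^N$, so these two modules satisfy the assumptions of Lemma~\ref{lemtrans}. After
replacing $y'$ by $gy'$, we have $y=Ay'$ and $o(y')=o(x')$. Define $p'$ by $(y,p')=By'$. Then
$o(y,p')=B\,o(x')=o(x,p)$, as claimed.

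If $o(x)=o(y)$, then $x$ and $y$ satisfy the same linear relations. So $x\mapsto y$ defines an
isomorphism between the submodules which they generate. Start with the empty tuples and apply
the claim alternately to generators of $P$ and of $P'$. The union of the resulting maps is an
isomorphism $P\cong P'$.

{\em Surjectivity.} Let $m$ be superlinear. We construct integers $n_1<n_2<\cdots$, cofinite
right submodules $K_j\subseteq U^{n_j}$ and $n_j\times n_{j+1}$ matrices $A_j$ such that
\[
\dim(K_j)_E=\min\{m(E),n_j\dim E\}\quad\text{and}\quad A_jU^{n_{j+1}}=A_jK_{j+1}=K_j .
\]
By superlinearity, any family of subspaces of the indicated dimensions defines a cofinite
submodule. Choose $n_1$ and $K_1$ arbitrarily in this way. Given $K_j$, choose $n_{j+1}>n_j$ and
$A_j$ whose columns generate $K_j$. For each $E$, choose a subspace of $E^{n_{j+1}}$ of the
required dimension which $A_j$ maps onto $(K_j)_E$. These subspaces define $K_{j+1}$. The
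cofinite submodules $A_jK_{j+1}$ and $K_j$ correspond to the same family of subspaces, so they
coincide.

Let $P$ be the module generated by the entries of tuples $x_j$ of length $n_j$, subject to the
relations $x_j=A_jx_{j+1}$. This is a direct limit of free modules. For a module $M$, the spaces
$\Hom_U(P,M)$ and $\mathrm{Ext}_U^1(P,M)$ are, respectively, $\varprojlim$ and $\varprojlim^1$
of the system
\[
M^{n_1}\xleftarrow{A_1}M^{n_2}\xleftarrow{A_2}\cdots .
\]
The columns of $A_j$ and those of $A_jA_{j+1}$ generate the same module $K_j$. Therefore $A_j$
and $A_jA_{j+1}$ have the same image $K_jM$ in $M^{n_j}$, and the system satisfies the
Mittag-Leffler condition. It follows that $P$ is projective and that
$\Hom_U(P,M)=\varprojlim K_jM$, with surjective transition maps. For $M=E$, this gives
$m_P(E)=m(E)$.

Suppose that $P/IP$ is generated by $r$ elements, where $I$ is not cofinite. By
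Lemma~\ref{lemover}, we may assume that $I$ is primitive. Let $T$ be the simple artinian ring
of fractions of $U/I$. A cofinite ideal has non-zero image in $U/I$, and this image contains a
regular element. Hence $K_jT=T^{n_j}$. Thus the right $T$-module $\Hom_U(P,T)$, which embeds
into $T^r$, surjects onto $T^{n_j}$ for all $j$. This is impossible, so $P$ is discrete.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{s6}

\subsection{The algebras $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$}\label{s6.1}

In type $A$, an isolated central character is integral, so the corresponding $Q_\m$ is
cofinite. Hence \eqref{thm2.a} implies \eqref{thm2.b}, by Proposition~\ref{proprank2} and
Lemma~\ref{lemover}. That \eqref{thm2.a} implies both \eqref{thm2.c} and the last claim of the
theorem follows from Proposition~\ref{propdiscrete} and the next statement.

\begin{proposition}\label{propsmall}
For $\g=\mathfrak{sl}_2$ or $\mathfrak{sl}_3$, each projective $U$-module is either discrete or
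finitely generated.
\end{proposition}

\begin{proof}
Assume that $P$ is not discrete. By Lemma~\ref{lemover}, the set $\F(P)$ contains a primitive
ideal which is not cofinite. By Lemmas~\ref{lemrank2} and \ref{lemfilter}, it contains
$J_\p(\mu)$ for a parabolic Verma module with $\p\neq\g$. If $\p=\mathfrak{b}$, then
$0\in\F(P)$ and we are done. Otherwise, $\g=\mathfrak{sl}_3$ and, up to the diagram symmetry,
$J_k\in\F(P)$ for some $k$.

Represent $P/J_kP$ by an idempotent $n\times n$ matrix over $U/J_k$. Lift the sum of its
diagonal entries to $U$, and let $z$ be the component of this lift in the first summand of
$U=Z\oplus[\g,U]$. If $J_kE=0$, then $m_P(E)$ is the trace of our matrix on $E^n$. Hence $z$
acts on $E$ by the scalar $m_P(E)/\dim E$, which lies between $0$ and $n$.

The scalar by which $z$ acts on $M(k,t)$ is a polynomial in $t$. By the above, this polynomial
is bounded on $\Z_{>0}$, so it equals a constant $r_k$. Thus
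\[
m_P(E(k,b))=r_k\dim E(k,b)\quad\text{for all }b\in\Z_{>0}.
\]
By \eqref{eqsl3} and Lemma~\ref{lemfilter}, we also have $J_{2k}\in\F(P)$, so $r_{2k}$ is
defined in the same way. The modules $E(2k,k)$ and $M(k,-3k)$ have the same central character.
By (P\ref{P2}), the annihilator of the first contains that of the second. Hence $J_k$ kills
$E(2k,k)$, and $z$ acts on this module by $r_k$. Comparing the two resulting formulas for
$m_P(E(2k,k))$, we get $r_{2k}=r_k$.

By induction, $m_P(E)=r_k\dim E$ for all $E=E(2^jk,b)$. Take $J\in\F(P)$ as in
\eqref{eqgrowth}, for some $N>r_k$. Then $J$ kills all of these modules. Their central
characters are Zariski dense, so $J\cap Z=0$ and $J=0$. Thus $P$ is finitely generated.
\end{proof}

\subsection{The remaining simple Lie algebras}\label{s6.2}

Let $\g$ be simple and different from $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$. By
Propositions~\ref{propisol} and \ref{proptypeA}\eqref{propA.1}, there is a finite saturated
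closed set $X$ containing an ideal which is not cofinite. By Theorem~\ref{thm1}, we have
$X=\V(I)$ for an idempotent ideal $I$. This ideal is neither zero nor cofinite, so
\eqref{thm2.b} fails.

Let $I'$ be the intersection of the cofinite elements of $X$, with $I'=U$ if there are none.
Then $I'$ is idempotent, $I'\neq I$, and the ideals $I$ and $I'$ kill the same elements of
$\E$. By \cite{Wh}, see also \cite[Corollary~2.7]{HP}, there are countably generated projective
modules with trace ideals $I$ and $I'$. Let $P$ and $P'$ be the direct sums of countably
infinitely many copies of these two modules, respectively.

A projective module has a non-zero homomorphism to $E$ if and only if its trace ideal does not
kill $E$. Therefore both $m_P(E)$ and $m_{P'}(E)$ are zero if $IE=0$, and both are infinite
otherwise. On the other hand, $P$ and $P'$ have different trace ideals and hence are not
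isomorphic. So \eqref{thm2.c} fails as well, and Theorem~\ref{thm2} is proved.

\subsection{Uncountably generated modules}\label{s6.3}

For $\mathfrak{sl}_2$ and $\mathfrak{sl}_3$, the uniqueness statement extends to all infinitely
generated projective modules, provided that $m_P(E)$ is understood as the cardinal number of
copies of $E$ in $P/(\Ann E)P$.

Indeed, assume that $m_P=m_{P'}$ in this sense. By \cite{Ka}, we can write $P=\bigoplus_iP_i$
and $P'=\bigoplus_jP'_j$ with non-zero countably generated summands. Each summand has a non-zero
trace ideal and hence a quotient in $\E$. For each $E$, match the copies of $E$ contributed by
the $P_i$ bijectively with those contributed by the $P'_j$. This defines a bipartite graph on
the summands, without isolated vertices, whose connected components are countable. If the graph
is countable, then Theorem~\ref{thm2} applies directly. Otherwise, partition the set of
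components into countably infinite subsets and apply Theorem~\ref{thm2} to each subset.

\end{document}
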